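\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

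\title{A white noise transfer principle for\\ learning kernels in operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-14mm}

Minimax theory for learning kernels in operators has been built one class and one loss at a time, while the Gaussian inverse problem with the same normal operator has a large and mature theory. We show that every mean squared error bound for the Gaussian problem carries over to the learning problem. We construct a linear map that converts any Gaussian estimator into an estimator based on independent samples. With a Poisson sample size, the map preserves the bias and does not increase the variance. This holds at all parameters simultaneously, in any dimension, and under a second-moment bound alone. For convolution-type operators we also prove a converse. Hence, for every bounded class of kernels and every bounded target, linear or not, the two problems have the same minimax risk, up to factors arbitrarily close to one in the noise level and in the risk, and an exponentially small remainder. The same holds up to constants for $L^p$ losses. The upper bound replaces Hermite polynomials by U-statistics, and the lower bound uses a triangular decomposition of the empirical normal operator. The method also compares density estimation with white noise without any smoothness assumption.

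\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonlocal operator is often specified by a single function, its kernel. Convolutions, nonlocal diffusions and the aggregation terms of mean-field equations are all of this type. Zhang, Wang and Lu \cite{ZWL25} formulate the learning of such an operator as the recovery of $\phi\in L^2_\rho$ from $M$ independent pairs $(u^m,f^m)$, where
\begin{equation}\label{eq:model}
f^m=R_\phi[u^m]+\varepsilon^m,\qquad R_\phi[u](x)=\int_{\mathcal S}\phi(s)\,g[u](x,s)\,ds .
\end{equation}
The inputs are random and the noise has variance at most $\sigma^2$ in each direction. The problem is governed by a compact normal operator $\cL$ with eigenpairs $(\lambda_k,\psi_k)$. For polynomially or exponentially decaying $\lambda_k$, they find the minimax rate of the $L^2_\rho$ error over the ellipsoids $H^\beta_\rho(L)$, whose axes are the $\psi_k$.

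Their rates coincide with those of the Gaussian inverse problem
\begin{equation}\label{eq:gauss}
Y_k=\sqrt{\lambda_k}\,\ip{\phi,\psi_k}_{L^2_\rho}+\sqrt{\tau}\,\xi_k,\qquad \xi_k\ \text{i.i.d.}\ \mathcal N(0,1),
\end{equation}
at the noise level $\tau=\sigma^2/M$. One of their stated aims is to understand how statistical learning and inverse problems are related. This leads to a basic question: is the coincidence special to ellipsoids, or is it a general law?

The answer matters because kernels in applications may be discontinuous, sparse or monotone, and such classes have no relation to the eigenbasis. One may also want a nonlinear functional of the kernel, a test, or an estimator that adapts to unknown smoothness. These questions have been studied for decades in \eqref{eq:gauss}, often with procedures that rely on the exact Gaussian law. In \eqref{eq:model} the noise law is unknown and may have heavy tails. Normal approximation does not close the gap, since under a second-moment bound alone no randomization of the data need resemble \eqref{eq:gauss}; see Remark \ref{rem:lecam}.

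We prove that the coincidence is a general law.

\subsection{Main results}

Let $K$ be any bounded subset of $L^2_\rho$. Let $F$ be any bounded map from $K$ into a Hilbert space, for instance $F(\phi)=\phi$. We compare three minimax mean squared errors for estimating $F(\phi)$ over $K$:
$\fR_M$ in \eqref{eq:model} with the worst noise of variance at most $\sigma^2$,
$\fR^{\rm w}_M$ in \eqref{eq:model} with Gaussian white noise, and
$\fG(\tau)$ in \eqref{eq:gauss}.
We keep the fourth-moment condition of \cite{ZWL25} and drop the conditions on spectral decay. Fix $\epsilon\in(0,1)$.

\begin{itemize}
\item \emph{Every estimator transfers} (Theorem \ref{thm:upper}). For each estimator $h$ in \eqref{eq:gauss} with $\tau=(1+\epsilon)\sigma^2/M$, there is an estimator $\widehat h$ in \eqref{eq:model} such that
\[
\E_\phi\|\widehat h-F(\phi)\|^2\le \E^\tau_\phi\|h(Y)-F(\phi)\|^2+Ce^{-cM}
\]
for all $\phi\in K$ and all noise laws at once.

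\item \emph{The minimax risks agree} (Theorem \ref{thm:lower}). For Model \eqref{eq:model},
\[
(1-\epsilon)\,\fG\Big(\frac{(1-\epsilon)\sigma^2}{M}\Big)-Ce^{-cM}\le \fR^{\rm w}_M\le\fR_M\le \fG\Big(\frac{(1+\epsilon)\sigma^2}{M}\Big)+Ce^{-cM}.
\]
If $K$ is convex and $F$ is affine and not constant, the ratios of $\fR_M$, $\fR_M^{\rm w}$ and $\fG(\sigma^2/M)$ tend to one.

\item Both statements hold up to constant factors for $L^p$ losses, $1<p<\infty$.
\end{itemize}

\noindent\textbf{Main contributions.}
The main contribution is a non-asymptotic comparison that is not specific to kernels (Theorem \ref{thm:transfer}). Suppose that we observe a Poisson number of i.i.d.\ random sequences, with mean $\vartheta$ and with second moment at most $s$ in each direction. If the expected sample size is $n$, then any estimator based on $\vartheta+\sqrt{s/n}\,\xi$ can be reproduced with the same bias and no larger variance. There is no remainder term and no condition on the dimension or the parameter set.

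Because the comparison is pointwise in the parameter, it preserves oracle inequalities and adaptivity as well as minimax rates. It also applies to nonlinear forward maps, and it gives a two-sided comparison of density estimation with white noise over arbitrary classes of densities bounded above and below (Theorem \ref{thm:density}).

The second contribution is the converse for random inputs. With only four moments, the empirical normal operator need not be dominated by a multiple of $\cL$. We bound it by $(1+\epsilon)\cL$ plus an excess, and show that the excess carries almost no information.

\subsection{Related work}

\noindent\textbf{Kernel learning and inverse regression.}
The rates in \cite{ZWL25}, in functional linear regression \cite{HH07} and in statistical inverse learning \cite{BM18} concern ellipsoids. So does the characterization for random linear observations in \cite{PWX24}. The effect of the roughness of the inputs on regularized kernel estimators is studied in \cite{WLY26}. For a fixed operator, linear estimators are near-optimal over intersections of ellipsoids and related sets \cite{JN18}.

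\medskip\noindent\textbf{Asymptotic equivalence.}
The classical route to white noise is Le Cam equivalence. It is known for regression \cite{BL96,BCLZ02}, density estimation \cite{Nus96}, regular non-Gaussian noise of known law \cite{GN02}, and functional linear regression with Gaussian noise \cite{Mei11}. It covers all bounded losses, but it requires smoothness and fails at smoothness $1/2$ \cite{BZ98}. It also controls risks only up to an additive multiple of the maximal loss. We treat fewer losses and obtain a comparison that needs neither smoothness nor knowledge of the noise law; see Table \ref{tab}.

\medskip\noindent\textbf{Heavy-tailed estimation.}
Gaussian rates are attainable under finite variance in many specific problems; see the survey \cite{LM19}. Recent work treats Euclidean mean estimation under star-shaped constraints \cite{PPN26} and nonparametric regression \cite{LN26} through local entropy, up to constants and also under contamination. Our result does not address contamination, but it covers all targets by one construction and keeps the leading constant.

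\medskip\noindent\textbf{Polynomial estimators and comparison of channels.}
Our ingredients are classical. Hermite polynomials and Poisson factorial moments are standard unbiased estimators of monomials \cite{CL11,WY16}. The Gaussian and Poisson chaos expansions share one Fock space \cite{Ito56,LP11}, and a related coincidence for low-degree likelihood ratios appears in \cite{Kun21}. Domination of all Bayes quadratic risks corresponds to the ``less noisy'' order of information theory, through its $\chi^2$ description \cite{MP18}. To our knowledge, the resulting comparison of arbitrary estimators has not appeared before.

\begin{table}[htbp]
\centering\small
\caption{Three ways of relating a learning problem to white noise.}\label{tab}
\begin{tabular}{llll}
\toprule
 & Class & Noise & Conclusion\\
\midrule
Direct analysis \cite{ZWL25} & spectral ellipsoids & finite variance & rate of the $L^2_\rho$ error\\
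Le Cam equivalence & smooth & known, regular & bounded losses, in the limit\\
Theorem \ref{thm:transfer} & arbitrary & finite variance & any target, quadratic loss\\
\bottomrule
\end{tabular}
\end{table}

Section \ref{sec:setting} describes the two problems. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds. Section \ref{sec:conseq} gives consequences and limitations. Three lemmas are proved in the Appendix.

\medskip\noindent\textbf{Notations.}
For sequences, $\ip{\cdot,\cdot}$ and $|\cdot|$ denote the $\ell^2$ pairing and norm. The law of $\vartheta+\sqrt\tau\xi$ on $\R^\N$ is $\gamma_\vartheta$, with expectation $\E^\tau_\vartheta$. For $\vartheta\in\ell^2$, these laws are mutually absolutely continuous. Expectations in \eqref{eq:model} and \eqref{eq:gauss} are $\E_\phi$ and $\E^\tau_\phi$. Estimators may be randomized. The constants $c,C>0$ do not depend on $M$.

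\section{The learning problem and its Gaussian counterpart}\label{sec:setting}

\subsection{Abstract model settings}

The outputs lie in a separable Hilbert space $\Y$, and $\phi\mapsto R_\phi[u]$ is linear. The integral form in \eqref{eq:model} is used only in Proposition \ref{prop:trace}. Define
\[
\ip{\cL\phi,\psi}_{L^2_\rho}=\E\ip{R_\phi[u],R_\psi[u]}_\Y,\qquad |\phi|_\cL^2=\E\|R_\phi[u]\|_\Y^2 .
\]

\begin{assumption}[Forward operator]\label{as:op}
The operator $\cL$ is compact, and for some $\kappa\ge1$,
\[
\E\|R_\phi[u]\|_\Y^4\le\kappa|\phi|_\cL^4\qquad\text{for all }\phi\in L^2_\rho .
\]
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
The pairs $(u^m,\varepsilon^m)$ are i.i.d. The noise is a random linear functional on $\Y$ such that, for a given $\sigma>0$ and all $y\in\Y$,
\[
\E[\ip{\varepsilon,y}\mid u]=0,\qquad \E[\ip{\varepsilon,y}^2\mid u]\le\sigma^2\|y\|_\Y^2 .
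\]
\end{assumption}

The noise law is unknown and may depend on $u$ and $\phi$. By \emph{white noise} we mean $\sigma$ times an isonormal Gaussian process independent of $u$. We observe the coordinates of $f^m$ in an orthonormal basis. The pairing $\ip{f^m,y}$ is the almost sure limit of its partial sums along a subsequence that depends only on $y$. As in \cite{ZWL25}, estimators may use $\cL$. They may also use $\sigma$, $\kappa$ and bounds on the class and the target.

\subsection{The Gaussian inverse problem}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\cL$, with orthonormal eigenfunctions $\psi_k$. If the rank is finite, the sequences below are finite. Put
\[
e_k=\lambda_k^{-1/2}\psi_k,\qquad \vartheta_k(\phi)=\ip{\cL\phi,e_k}_{L^2_\rho},\qquad X^m_k=\ip{f^m,R_{e_k}[u^m]} .
\]
Then $|\vartheta(\phi)|=|\phi|_\cL$, and \eqref{eq:gauss} reads $Y=\vartheta(\phi)+\sqrt\tau\xi$. The upper bounds use the data only through sequences of the form $X^m$.

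\begin{lemma}\label{lem:score}
Under Assumptions \ref{as:op} and \ref{as:noise}, the $X^m$ are i.i.d.\ with mean $\vartheta(\phi)$, and
\[
\E_\phi\ip{v,X^m}^2\le(\sigma^2+\kappa|\phi|_\cL^2)\,|v|^2\qquad\text{for all finitely supported }v .
\]
\end{lemma}

\begin{proof}
Let $\psi=\sum_kv_ke_k$, so that $|\psi|_\cL=|v|$ and $\ip{v,X}=\ip{R_\phi[u],R_\psi[u]}_\Y+\ip{\varepsilon,R_\psi[u]}$. The second term is centered given $u$ and has variance at most $\sigma^2|v|^2$. The first has mean $\ip{v,\vartheta(\phi)}$, and two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cross}
\E\ip{R_\phi[u],R_\psi[u]}_\Y^2\le\kappa|\phi|_\cL^2|\psi|_\cL^2 . \qedhere
\end{equation}
\end{proof}

\subsection{Classes, targets and risks}

The loss is $\|\cdot\|^p$ on a separable space $\V$ of one of two kinds, each with a constant $A$.
\begin{itemize}
\item[(Q)] $\V$ is a Hilbert space, $p=2$ and $A=1$.
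\item[(P)] $\V=L^p(\mu)$ for a probability measure $\mu$, $1\le p<\infty$ and $A=2^{p+1}$.
\end{itemize}
Let $K$ be any subset of $\{\|\phi\|_{L^2_\rho}\le L\}$, and let $F:K\to\V$ be any map with $\|F\|\le B$. Define
\[
\fR_M=\inf_{\widehat h}\sup_{\phi\in K}\sup_{\text{noise}}\E_\phi\|\widehat h-F(\phi)\|^p,\qquad
\fG(\tau)=\inf_h\sup_{\phi\in K}\E^\tau_\phi\|h(Y)-F(\phi)\|^p ,
\]
where the noise ranges over Assumption \ref{as:noise}. Let $\fR^{\rm w}_M\le\fR_M$ be the minimax risk under white noise. The function $\fG$ is nondecreasing, because one can always add noise.

The next condition is needed only for the lower bound.

\begin{assumption}[Tails of the class]\label{as:tail}
$\lim_{d\to\infty}\sup_{\phi\in K}\sum_{k>d}k\,\vartheta_k(\phi)^2=0$.
\end{assumption}

It holds for every bounded $K$ when $k\lambda_k\to0$, and so it is automatic in the convolution setting of \cite{ZWL25}.

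\begin{proposition}\label{prop:trace}
Consider \eqref{eq:model} with $\mathcal S$ compact and $\Y=L^2(\nu)$. Let $\rho$ be the exploration measure, with density $\dot\rho(s)=Z^{-1}\E\int g[u](x,s)^2\nu(dx)$ and normalizing constant $Z<\infty$. Then Assumption \ref{as:tail} holds for every bounded $K$.
\end{proposition}

\begin{proof}
The map $\phi\mapsto R_\phi[u]$ has integral kernel $g[u]/\dot\rho$ with respect to $\rho$. The mean of its squared Hilbert--Schmidt norm is therefore $\sum_k\lambda_k\le Z\operatorname{vol}(\mathcal S)$. A nonincreasing summable sequence satisfies $k\lambda_k\to0$.
\end{proof}

\section{Minimax upper bounds}\label{sec:upper}

\subsection{The transferred estimator}

In this subsection, $X^1,X^2,\dots$ are arbitrary i.i.d.\ random sequences with
\begin{equation}\label{eq:moment}
\E X^m=\vartheta,\qquad \E\ip{v,X^m}^2\le s|v|^2\quad\text{for all finitely supported }v .
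\end{equation}
Let $N$ be an independent Poisson variable with mean $n$, fix $\tau>0$, and let $\V$ be a Hilbert space. Consider the generating functions
\[
\mathsf g_v(y)=\exp\Big(\ip{v,y}-\frac\tau2|v|^2\Big),\qquad
\mathsf t_v=\prod_{m=1}^N\Big(1+\frac{\ip{v,X^m}}n\Big).
\]
For $\bk=(k_1,\dots,k_j)\in\N^j$, apply $\partial_{v_{k_1}}\cdots\partial_{v_{k_j}}$ at $v=0$. The first function gives a Hermite polynomial $H_\bk(y)$. The second gives the U-statistic
\[
U_\bk=n^{-j}\sum_{m_1,\dots,m_j\le N\ \text{distinct}}X^{m_1}_{k_1}\cdots X^{m_j}_{k_j},
\]
which vanishes for $j>N$. Every $h\in L^2(\gamma_0;\V)$ has a unique expansion
\begin{equation}\label{eq:hermite}
h=\sum_{j\ge0}\sum_{\bk\in\N^j}a_\bk H_\bk,\qquad
\E_0^\tau\|h\|^2=\sum_{j\ge0}j!\,\tau^j\sum_{\bk\in\N^j}\|a_\bk\|^2,
\end{equation}
with coefficients $a_\bk\in\V$ that are symmetric in $k_1,\dots,k_j$.

\begin{definition}[Transferred estimator]
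The transfer of $h$ is
\[
\cT h=\sum_{j=0}^N\sum_{\bk\in\N^j}a_\bk U_\bk .
\]
\end{definition}

For example, $Y_k$ becomes $n^{-1}\sum_mX_k^m$, and $Y_k^2-\tau$ becomes $n^{-2}\sum_{m\ne m'}X_k^mX_k^{m'}$.

The inner series converge. Indeed, independence and \eqref{eq:moment} give, for finitely supported arrays,
\begin{equation}\label{eq:multi}
\E\Big\|\sum_{\bk\in\N^j}a_\bk X^1_{k_1}\cdots X^j_{k_j}\Big\|^2\le s^j\sum_{\bk\in\N^j}\|a_\bk\|^2 .
\end{equation}
For each $j$, sum over $\bk\in\{1,\dots,d_i\}^j$, where $d_i$ is so large that the omitted coefficients have square sum at most $4^{-i}$. These partial sums converge almost surely under every law satisfying \eqref{eq:moment}, and the $d_i$ depend only on $h$ and $j$. Thus $\cT h$ is one statistic, which depends on neither $\vartheta$ nor the law of $X^m$. The map $\cT$ is linear and commutes with bounded linear operators on $\V$.

\begin{theorem}[Transfer principle]\label{thm:transfer}
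Assume \eqref{eq:moment} and $\tau\ge s/n$. If $h\in L^2(\gamma_0;\V)\cap L^2(\gamma_\vartheta;\V)$, then
\[
\E\,\cT h=\E^\tau_\vartheta h,\qquad \E\|\cT h-z\|^2\le\E^\tau_\vartheta\|h-z\|^2\quad\text{for all }z\in\V .
\]
\end{theorem}

The reason is that the two second moments are given by the same series in the derivatives of the common mean, and can be compared term by term. The following lemma is proved in Appendix \ref{app:moments}.

\begin{lemma}[Moment identities]\label{lem:moments}
Let $h$ be a polynomial in the first $d$ coordinates, and put $P(x)=\sum_{j}\sum_{\bk\in\N^j}a_\bk x_{k_1}\cdots x_{k_j}$. Let $S=(\E X^1_kX^1_l)_{k,l\le d}$. Then $\E\,\cT h=\E^\tau_\vartheta h=P(\vartheta)$, and
\[
\E^\tau_\vartheta\|h\|^2=\sum_{j\ge0}\frac{\tau^j}{j!}\|\nabla^jP(\vartheta)\|^2,\qquad
\E\|\cT h\|^2=\sum_{j\ge0}\frac{1}{j!\,n^j}\big\langle\nabla^jP(\vartheta),S^{\otimes j}\nabla^jP(\vartheta)\big\rangle ,
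\]
where the norms and inner products on the right are those of $(\R^d)^{\otimes j}\otimes\V$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Since $0\preceq S\preceq n\tau I$, we have $n^{-j}S^{\otimes j}\preceq\tau^jI$. Lemma \ref{lem:moments} therefore proves the theorem for polynomials.

For general $h$, choose polynomials $h_i$ in finitely many coordinates with $h_i\to h$ in $L^2(\gamma_0+\gamma_\vartheta;\V)$. This is possible because cylinder functions are dense and the finite-dimensional marginals have exponential moments. By \eqref{eq:hermite} and \eqref{eq:multi},
\[
\E\big[\|\cT h_i-\cT h\|^2\,\big|\,N\big]\le C(N,n,s,\tau)\,\E_0^\tau\|h_i-h\|^2\longrightarrow0 .
\]
Hence $\cT h_i\to\cT h$ in probability, and Fatou's lemma gives
\[
\E\|\cT h-z\|^2\le\liminf_i\E\|\cT h_i-z\|^2\le\lim_i\E^\tau_\vartheta\|h_i-z\|^2=\E^\tau_\vartheta\|h-z\|^2 .
\]
The $\cT h_i$ are bounded in $L^2$, so their means converge as well.
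\end{proof}

Applying the theorem to the level sets of an estimator extends it to $L^p$ losses. The proof is in Appendix \ref{app:lp}.

\begin{lemma}[$L^p$ losses]\label{lem:lp}
In case {\rm(P)}, for every $\V$-valued estimator $h(Y)$ there is a statistic $T$ of $(X^1,\dots,X^N)$ such that, whenever \eqref{eq:moment} holds with $s\le n\tau$,
\[
\E\|T-z\|^p\le2^{p+1}\,\E^\tau_\vartheta\|h-z\|^p\qquad\text{for all }z\in\V .
\]
\end{lemma}

\subsection{Upper bounds for learning kernels}

\begin{theorem}[Minimax upper bound]\label{thm:upper}
Let Assumptions \ref{as:op} and \ref{as:noise} hold, let the loss be of type {\rm(Q)} or {\rm(P)}, and let $\epsilon\in(0,1)$.
\begin{itemize}
\item[(i)] Let $s>0$ and $\tau=s/((1-\epsilon)M)$. Let $h$ be an estimator in \eqref{eq:gauss}, square-integrable under $\gamma_0$ in case {\rm(Q)}. There is an estimator $\widehat h$ such that
\[
\E_\phi\|\widehat h-z\|^p\le A\,\E^\tau_\phi\|h-z\|^p+\|z\|^pe^{-\epsilon^2M/2}
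\]
for all $z\in\V$, all $\phi$ with $\sigma^2+\kappa|\phi|_\cL^2\le s$, and all noise laws.

\item[(ii)] Let $\tau=(1+\epsilon)\sigma^2/M$. For every estimator $h$ in \eqref{eq:gauss} there is an estimator $\widehat h$ such that
\[
\E_\phi\|\widehat h-z\|^p\le A\,\E^\tau_\phi\|h-z\|^p+C(3B)^pe^{-cM}
\]
for all $\|z\|\le B$, all $\|\phi\|_{L^2_\rho}\le L$, and all noise laws. The constants $c,C$ depend only on $\epsilon,\sigma,\kappa,L$ and $(\lambda_k)$.
\end{itemize}
In particular, $\fR_M\le A\,\fG\big((1+\epsilon)\sigma^2/M\big)+C(3B)^pe^{-cM}$.
\end{theorem}

The proof has two steps.
\begin{itemize}
\item \emph{Fixed sample size.} We draw a Poisson sample size with mean slightly below $M$.
\item \emph{Sharp noise level.} The term $\kappa|\phi|_\cL^2$ in Lemma \ref{lem:score} comes from the randomness of the inputs. We make it small by subtracting a pilot estimate, which need only be accurate to a fixed tolerance.
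\end{itemize}
The pilot is constructed in Appendix \ref{app:pilot}.

\begin{lemma}[Pilot estimator]\label{lem:pilot}
Under Assumptions \ref{as:op} and \ref{as:noise}, for each $r>0$ there is a countably valued estimator $\widetilde\phi$, based on $M_1$ samples, such that $\P_\phi(|\widetilde\phi-\phi|_\cL>r)\le Ce^{-cM_1}$ whenever $\|\phi\|_{L^2_\rho}\le L$. The constants depend only on $r,\sigma,\kappa,L$ and $(\lambda_k)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(i) Put $n=(1-\epsilon)M$. Let $T$ be $\cT h$ in case (Q), and the statistic of Lemma \ref{lem:lp} in case (P). Set $\widehat h=T$ if $N\le M$ and $\widehat h=0$ otherwise, so that at most $M$ samples are used. Lemma \ref{lem:score} gives \eqref{eq:moment}, and hence
\[
\E_\phi\|\widehat h-z\|^p\le A\,\E^\tau_\phi\|h-z\|^p+\|z\|^p\,\P(N>M).
\]
The Chernoff bound gives $\P(N>M)\le\exp\{M(\epsilon+\log(1-\epsilon))\}\le e^{-\epsilon^2M/2}$.

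(ii) Write $[x]=x$ if $\|x\|\le2B$, and $[x]=0$ otherwise. For $\|z\|\le B$,
\begin{equation}\label{eq:trunc}
\|[x]-z\|\le\min\{\|x-z\|,3B\}.
\end{equation}
We may thus replace $h$ by the bounded estimator $[h]$. Let $\eta=\epsilon/16$ and $r^2=\epsilon\sigma^2/(2\kappa)$. By enlarging $C$ we may assume $M\ge1/\eta$. Compute $\widetilde\phi$ from the first $M_1=\lceil\eta M\rceil$ samples. There remain $M_2\ge(1-2\eta)M$ samples, and
\[
s:=\tau(1-\eta)M_2\ge(1+\epsilon)(1-3\eta)\sigma^2\ge\sigma^2+\kappa r^2 .
\]

Given $\widetilde\phi$, the remaining pairs $(u^m,f^m-R_{\widetilde\phi}[u^m])$ follow the model with kernel $\phi-\widetilde\phi$. Apply (i) to them, with $(M_2,\eta)$ in place of $(M,\epsilon)$ and with the Gaussian estimator $y\mapsto h(y+\vartheta(\widetilde\phi))$. Call the result $T$, and set $\widehat h=[T]$.

If $|\phi-\widetilde\phi|_\cL\le r$, the conditional risk of $\widehat h$ is at most $A\,\E^\tau_\phi\|h-z\|^p+B^pe^{-\eta^2M_2/2}$. Otherwise it is at most $(3B)^p$ by \eqref{eq:trunc}. Lemma \ref{lem:pilot} completes the proof.
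\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

We now show that no estimator does better, even if the noise is known to be white.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let Assumptions \ref{as:op} and \ref{as:tail} hold. Let the loss be of type {\rm(Q)}, or of type {\rm(P)} with $p>1$. For every $\epsilon\in(0,1)$ there are $c,C>0$, depending only on $\epsilon,\sigma,\kappa,\cL$ and $K$, such that
\[
\fR^{\rm w}_M\ge\frac{1-\epsilon}A\,\fG\Big(\frac{(1-\epsilon)\sigma^2}M\Big)-C(2B)^pe^{-cM}.
\]
\end{theorem}

\subsection{The reduction scheme}

Since $K$ and $F$ are arbitrary, we compare Bayes risks prior by prior. There are three steps.

\begin{itemize}
\item \emph{Reduction to posterior pairs.} Let $\phi$ have a finitely supported prior on $K$. In any experiment, let $\phi'$ be a conditionally independent copy of $\phi$ given the observation. With $D(a,b)=\|F(a)-F(b)\|^p$, we have
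\begin{equation}\label{eq:pairs}
\alpha_-\,\E D(\phi,\phi')\le\text{Bayes risk}\le\text{risk of the posterior mean}\le\alpha_+\,\E D(\phi,\phi').
\end{equation}
In case (Q), this is the variance identity, with $\alpha_\pm=1/2$. In case (P), it follows from the triangle and Jensen inequalities, with $\alpha_-=2^{-p}$ and $\alpha_+=1$. In both cases $\alpha_-/\alpha_+\ge1/A$.

\item \emph{Domination of the empirical normal operator.} Let $V$ be the span of the support of the prior. A \emph{Gaussian shift with precision $q$}, where $q$ is a nonnegative quadratic form on $V$ with matrix $Q$, is the observation $Q^{1/2}\phi+\xi$. By sufficiency, independent shifts with precisions $q$ and $q'$ are together equivalent to one with precision $q+q'$. Hence the Bayes risk is nonincreasing in the precision. Given the inputs, the learning problem with white noise is a shift with precision $\sigma^{-2}\sum_m\|R_\psi[u^m]\|_\Y^2$. We bound this form by a multiple of $|\psi|_\cL^2$ plus an excess.

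\item \emph{Removal of the excess.} The excess acts as an additional observation. Its effect is controlled by its size on the difference of a posterior pair. That pair is independent of the inputs, so no uniform bound on the excess is needed.
\end{itemize}

The last two steps rest on the following lemmas, which are proved in Section \ref{sec:lemmas}.

\begin{lemma}[Triangular domination]\label{lem:triangular}
Let Assumption \ref{as:op} hold. Let $V\subset L^2_\rho$ be a finite-dimensional space on which $\sum_kk\,\vartheta_k(\psi)^2<\infty$. There is a nonnegative quadratic form $q$ on $V$, depending on the inputs, such that almost surely
\[
\sum_{m=1}^M\|R_\psi[u^m]\|_\Y^2\le(1+\epsilon)M|\psi|_\cL^2+q(\psi)\qquad\text{for all }\psi\in V,
\]
and $\E q(\psi)\le(\kappa/\epsilon)\sum_kk\,\vartheta_k(\psi)^2$.
\end{lemma}

\begin{lemma}[Additional observation]\label{lem:side}
Let $\phi$ take finitely many values. Let $Y$ and $Z$ be independent given $\phi$, and let $Z$ have density $g_a$ when $\phi=a$. Let $\phi'$ and $\phi''$ be conditionally independent copies of $\phi$ given $Y$ and given $(Y,Z)$, respectively. Then
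\[
\P(\phi=a,\phi''=b)\ge\P(\phi=a,\phi'=b)\Big(\int\sqrt{g_ag_b}\Big)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\tau=\sigma^2/((1+\epsilon)M)\ge(1-\epsilon)\sigma^2/M$, and fix a finitely supported prior. Let $Y$ be the observation \eqref{eq:gauss} at level $\tau$, and let $\phi'$ be the associated posterior copy. Take $(\phi,Y,\phi')$ independent of the inputs.

By Lemma \ref{lem:triangular}, given the inputs, the learning problem is no more informative than $(Y,Z)$, where $Z$ is a further shift with precision $q/\sigma^2$. For this shift,
\[
\Big(\int\sqrt{g_ag_b}\Big)^2=\exp\Big(-\frac{q(a-b)}{4\sigma^2}\Big).
\]
Apply \eqref{eq:pairs} and Lemma \ref{lem:side} conditionally on the inputs. Then average over the inputs, using Jensen's inequality. With $v=\vartheta(\phi-\phi')$, this gives
\begin{equation}\label{eq:bayes}
\fR^{\rm w}_M\ge\alpha_-\,\E\Big[D(\phi,\phi')\exp\Big(-\frac{\kappa}{4\epsilon\sigma^2}\sum_kk\,v_k^2\Big)\Big].
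\end{equation}

Next we show that the exponential is close to one. Let $t^2=4\epsilon^2\sigma^2/\kappa$. By Assumption \ref{as:tail}, there is $d$, independent of the prior, such that $\sum_{k>d}kv_k^2\le t^2/2$ always. The pairs $(\phi,Y)$ and $(\phi',Y)$ have the same law. Therefore $v_k=\sqrt\tau(\xi_k'-\xi_k)$, where $\xi_k$ and $\xi_k'$ are both standard normal, and
\[
\P\Big(\max_{k\le d}|v_k|>\frac t{\sqrt2\,d}\Big)\le4d\exp\Big(-\frac{t^2}{16d^2\tau}\Big)\le Ce^{-cM}.
\]
Outside this event, $\sum_kkv_k^2\le t^2$, so the exponential in \eqref{eq:bayes} is at least $1-\epsilon$. Since $D\le(2B)^p$,
\begin{equation}\label{eq:bayes2}
\fR^{\rm w}_M\ge(1-\epsilon)\,\alpha_-\,\E D(\phi,\phi')-C(2B)^pe^{-cM}.
\end{equation}

It remains to optimize over the prior. The estimators bounded by $B$ form a weakly compact convex subset of the reflexive space $L^p(\gamma_0;\V)$, and this subset contains all posterior means. The risk at each $\phi$ is convex. It is lower semicontinuous in norm by Fatou's lemma, hence also weakly. Fan's minimax theorem \cite{Fan53} allows the exchange of $\min$ and $\sup$ for a function that is convex and lower semicontinuous on a compact convex set in one variable, and concave in the other. Together with \eqref{eq:pairs}, it yields
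\begin{equation}\label{eq:minimax}
\fG(\tau)\le\alpha_+\sup\E D(\phi,\phi'),
\end{equation}
where the supremum is over finitely supported priors. Combining \eqref{eq:bayes2}, \eqref{eq:minimax} and the monotonicity of $\fG$ proves the theorem.
\end{proof}

In case (Q), \eqref{eq:minimax} says that $\fG$ is the supremum of the Bayes risks over finitely supported priors. We use this fact again in Section \ref{sec:conseq}.

\subsection{Proofs of the key lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:triangular}]
Consider the centered bilinear form
\[
\Delta(\psi,\chi)=\frac1M\sum_{m=1}^M\ip{R_\psi[u^m],R_\chi[u^m]}_\Y-\ip{\cL\psi,\chi}_{L^2_\rho}.
\]
By \eqref{eq:cross}, $\E\Delta(\psi,\chi)^2\le\kappa|\psi|_\cL^2|\chi|_\cL^2/M$. For $\psi\in V$, write
\[
v=\vartheta(\psi),\qquad\psi_{>k}=\psi-\sum_{l\le k}v_le_l,\qquad\psi^{(k)}=\psi_{>k}+\tfrac12v_ke_k .
\]
All three depend linearly on $\psi$. Define the quadratic form
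\[
q(\psi)=\frac M\epsilon\sum_k\Delta(e_k,\psi^{(k)})^2 .
\]
Since $|e_k|_\cL=1$ and $|\psi^{(k)}|_\cL^2\le\sum_{l\ge k}v_l^2$, we get $\E q(\psi)\le(\kappa/\epsilon)\sum_ll\,v_l^2$. In particular, $q$ is almost surely finite on $V$.

Bilinearity gives
$\Delta(\psi_{>k-1},\psi_{>k-1})-\Delta(\psi_{>k},\psi_{>k})=2v_k\Delta(e_k,\psi^{(k)})$.
Summing over $k\le d$ and using $2xy\le\epsilon x^2+y^2/\epsilon$, we obtain
\[
\Delta(\psi,\psi)\le\epsilon|\psi|_\cL^2+\frac{q(\psi)}M+\Delta(\psi_{>d},\psi_{>d}).
\]
The last term tends to zero in $L^2$ as $d\to\infty$. This proves the inequality almost surely for each fixed $\psi$, hence on a countable dense subset of $V$, and then on $V$ by continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:side}]
Let $\pi$ be the posterior given $Y$, and let $\bar g=\sum_a\pi(a)g_a$. By Bayes' formula,
\[
\P(\phi=a,\phi''=b\mid Y)=\pi(a)\pi(b)\int\frac{g_ag_b}{\bar g}.
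\]
Since $\int\bar g=1$, the Cauchy--Schwarz inequality bounds the integral below by $(\int\sqrt{g_ag_b})^2$. Now take expectations over $Y$.
\end{proof}

\section{Consequences and limitations}\label{sec:conseq}

\subsection{Classes of kernels}

\begin{corollary}[Convex classes]\label{cor:convex}
Let Assumptions \ref{as:op}, \ref{as:noise} and \ref{as:tail} hold. In case {\rm(Q)}, let $K$ be convex and let $F$ be affine and not constant. Then
\[
\lim_{M\to\infty}\frac{\fR_M}{\fG(\sigma^2/M)}=\lim_{M\to\infty}\frac{\fR^{\rm w}_M}{\fG(\sigma^2/M)}=1 .
\]
\end{corollary}

\begin{proof}
Fix $\phi_0\in K$ and $t\ge1$. If $Y$ is an observation of $\phi$ at level $t\tau$, then $\vartheta(\phi_0)+t^{-1/2}(Y-\vartheta(\phi_0))$ is an observation at level $\tau$ of $\phi_0+t^{-1/2}(\phi-\phi_0)\in K$. Hence $\fG(t\tau)\le t\,\fG(\tau)$.

In particular, $\fG(\tau)\ge\tau\,\fG(1)$ for $\tau\le1$. Moreover $\fG(1)>0$, because $F$ is not constant and the laws $\gamma_\vartheta$ are equivalent. The exponential remainders in Theorems \ref{thm:upper} and \ref{thm:lower} are therefore negligible. All limit points of both ratios lie in $[(1-\epsilon)^2,1+\epsilon]$, and $\epsilon$ is arbitrary.
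\end{proof}

Thus Gaussian noise is asymptotically least favorable, and the randomness of the inputs does not change even the leading constant. This covers H\"older, Besov and total variation balls, and bounded classes of nonnegative or monotone kernels.

The estimator of Theorem \ref{thm:upper} depends on $K$ and $F$ only through $L$ and $B$. Adaptive procedures for \eqref{eq:gauss}, such as those of \cite{CT02}, therefore remain adaptive after transfer. Tests transfer too. If $h$ and $z$ take values in $\{0,1\}$, rounding $\widehat h$ gives a test whose error probability is at most four times that of $h$, plus an exponentially small term.

\begin{example}[Discontinuous kernels]
Let $\rho$ be Lebesgue measure on the circle, and let Assumptions \ref{as:op} and \ref{as:noise} hold. Suppose that $|\phi|_\cL\asymp\|\phi\|_{H^{-r}}$ on mean-zero functions, with $r>1/2$. The operator $\cL$ need not be translation invariant. Let $K$ consist of the mean-zero kernels of total variation at most one, and let $F(\phi)=\phi\in L^2_\rho$. Then
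\[
\fR_M\asymp\fR_M^{\rm w}\asymp\Big(\frac{\log M}M\Big)^{1/(2r+1)} .
\]
For the integral operator in \cite{ZWL25}, embedding $K$ in a spectral Sobolev class gives only exponents below $1/(2r+2)$.

To verify the rate, note first that $\lambda_k\lesssim k^{-2r}$ by the min-max principle, so it suffices to compute $\fG$. In a periodized Meyer wavelet basis $\chi_{jk}$, we have $|\phi|_\cL^2\asymp\sum4^{-jr}\theta_{jk}^2$. By monotonicity in the precision, we may assume that each $\theta_{jk}$ is observed in independent noise of standard deviation $\varsigma_j\asymp2^{jr}\sqrt\tau$. The rest is a standard wavelet calculation \cite{Joh19}.

Let $2^J\asymp(\tau\log(1/\tau))^{-1/(2r+1)}$. On $K$ we have $\sum_k|\theta_{jk}|\lesssim2^{-j/2}$. Soft thresholding at $\varsigma_j\sqrt{2\log2^j}$ has risk on level $j$ at most
\[
\varsigma_j^2+\sum_k\min\{\theta_{jk}^2,(1+2j)\varsigma_j^2\}\lesssim\varsigma_j^2+2^{-j/2}\varsigma_j\sqrt{1+2j}.
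\]
These bounds sum to $O(2^{-J})$ over $j\le J$, and discarding the levels $j>J$ costs $O(2^{-J})$. Conversely, for small $c$ the $2^J$ kernels $c2^{-J/2}\chi_{Jk}$ belong to $K$. Their squared distances are $2c^22^{-J}$ and their Kullback--Leibler divergences are $O(c^2J)$. Fano's inequality gives $\fG(\tau)\gtrsim2^{-J}$.
\end{example}

\subsection{Other models}

Linearity in the kernel is not essential. Suppose that $f=r(u)+\varepsilon$, where the input law $P_u$ is known, $\|r(u)\|_\Y\le b$, and the noise satisfies Assumption \ref{as:noise}. Assume that $L^2(P_u;\Y)$ has a countable orthonormal basis $(\chi_k)$. The variables $X_k=\ip{f,\chi_k(u)}$ satisfy \eqref{eq:moment} with $s=\sigma^2+b^2$, and their means are the coefficients of $r$. Theorem \ref{thm:upper}(i) therefore holds for the white noise observation of $r$, however $r$ depends on the kernel. This includes observing noisy solutions of a nonlocal equation.

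For densities, the transfer can be run in both directions. Let $\mu$ be a finite measure with $L^2(\mu)$ separable. Let $K$ be any set of probability densities $g$ with $0<a\le g\le b$, and let $F$ be any bounded map from $K$ into a separable Hilbert space. Let $\mathfrak P(n)$ be the minimax mean squared error for $F(g)$ from a Poisson number of samples with mean $n$. Let $\fG(\tau)$ now refer to observing the coefficients of $g$ in an orthonormal basis $(\chi_k)$ of $L^2(\mu)$, in white noise of variance $\tau$.

\begin{theorem}[Density estimation]\label{thm:density}
For every $n>0$,
\[
\fG(a/n)\le\mathfrak P(n)\le\fG(b/n).
\]
\end{theorem}

\begin{proof}
For samples $x_m$, the sequences $X^m=(\chi_k(x_m))_k$ satisfy \eqref{eq:moment} with $s=b$. Gaussian estimators may be taken bounded, so Theorem \ref{thm:transfer} gives the upper bound.

For the lower bound, fix a finitely supported prior and put $\tau=a/n$. The functions $\mathsf t_v=\prod_{m\le N}(1+v(x_m)/n)$, for measurable $v$ with values in $(-n,0]$, are bounded and closed under products. They generate the $\sigma$-field of the point process, which is sufficient. By the monotone class theorem, the Bayes risk is approached by estimators $T=\sum_ic_i\mathsf t_{v_i}$ with finitely many terms.

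Put $h=\sum_ic_i\mathsf g_{v_i}$, identifying $v_i$ with its coefficient sequence, and put $\widetilde c_i=c_i\exp(\int v_ig\,d\mu)$. By the computation in \eqref{eq:gen} below, both $T$ and $h$ have mean $\sum_i\widetilde c_i$ under $g$, and
\[
\E\|T\|^2=\sum_{i,j}\ip{\widetilde c_i,\widetilde c_j}\,e^{n^{-1}\int v_iv_jg\,d\mu},\qquad
\E\|h\|^2=\sum_{i,j}\ip{\widetilde c_i,\widetilde c_j}\,e^{\tau\int v_iv_j\,d\mu}.
\]
Since $g\ge a$, the first matrix of exponents dominates the second, and both are positive semidefinite. By the Schur product theorem, the entrywise exponential preserves this order. Hence $h$ has no larger risk than $T$ at any $g\in K$. Taking the supremum over priors, as in \eqref{eq:minimax}, gives $\fG(a/n)\le\mathfrak P(n)$.
\end{proof}

The two bounds meet as $b/a\to1$. In that sense the noise level $s/n$ in Theorem \ref{thm:transfer} is sharp, for all classes and targets at once.

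\subsection{Limitations}

\begin{remark}[The loss cannot be arbitrary]\label{rem:lecam}
Let $d=n^2$ and $\vartheta\in\{\pm1/n\}^d$. Let $X$ be $n\operatorname{sign}(\vartheta_I)$ times the $I$-th unit vector, with $I$ uniform. Then \eqref{eq:moment} holds with $s=1$. For a guess $z\in\{\pm1\}^d$, consider the score $\sum_kz_k\operatorname{sign}(\vartheta_k)$.

In white noise with $\tau=C/n$, for any fixed $C$, the guess $z=\operatorname{sign}(Y)$ has a score of order $n^{3/2}$, with fluctuations $O(n)$. The $N$ samples reveal at most $N$ signs. Under the uniform prior, any guess based on them therefore has score $O_\P(n)$. So the probability of a score above $n^{5/4}$ tends to one in white noise and to zero in the sampling model. No randomization of the samples can approximate the Gaussian observation, and Theorem \ref{thm:transfer} is not a consequence of Le Cam equivalence.
\end{remark}

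\begin{remark}[The lower bound needs a condition on the class]
Let the output be scalar, with Gaussian inputs, white noise and $\lambda_k=k^{-2r}$, where $0<r<1/4$. On the unit ball, $M^{-1}\sum_m(f^m)^2-\sigma^2$ estimates $|\phi|_\cL^2$ with mean squared error $O(1/M)$. In \eqref{eq:gauss}, the minimax rate for this quadratic functional is the slower $\tau^{8r/(4r+1)}$ \cite{Fan91}. Thus Assumption \ref{as:tail} cannot simply be dropped from Theorem \ref{thm:lower}.
\end{remark}

We do not know whether the transfer holds up to constants for the supremum norm or for all metric losses. The transferred estimator uses the normal operator, and we make no claim that it can be computed efficiently in general.

\appendix

\section{Proof of Lemma \ref{lem:moments} (the moment identities)}\label{app:moments}

Expanding in an orthonormal basis of $\V$, we may assume that $h$ is real-valued. For i.i.d.\ integrable variables $Z_m$ independent of $N$, we have $\E\prod_{m\le N}Z_m=\exp(n(\E Z_1-1))$. Take $Z_m=(1+\ip{v,X^m}/n)(1+\ip{w,X^m}/n)$ with $v,w\in\R^d$. This gives the first of the identities
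\begin{equation}\label{eq:gen}
\E[\mathsf t_v\mathsf t_w]=\exp\Big(\ip{v+w,\vartheta}+\frac{\ip{v,Sw}}n\Big),\qquad
\E^\tau_\vartheta[\mathsf g_v\mathsf g_w]=\exp\big(\ip{v+w,\vartheta}+\tau\ip{v,w}\big).
\end{equation}
The second is the Gaussian moment generating function. The second moments of $\mathsf t_v$ and $\mathsf g_v$ are locally bounded for complex $v$, so we may differentiate under the expectations.

By definition, $h=P(\partial_v)\mathsf g_v|_{v=0}$ and $\cT h=P(\partial_v)\mathsf t_v|_{v=0}$. Moreover,
\[
P(\partial_v)\big[v^{\otimes j}e^{\ip{v,\vartheta}}\big]_{v=0}
=\nabla_\vartheta^j\Big(P(\partial_v)e^{\ip{v,\vartheta}}\big|_{v=0}\Big)=\nabla^jP(\vartheta).
\]
Setting $w=0$ in \eqref{eq:gen} and applying $P(\partial_v)$ shows that both means equal $P(\vartheta)$.

Both right-hand sides in \eqref{eq:gen} have the form
\[
\sum_{j\ge0}\frac1{j!}\big\langle v^{\otimes j}e^{\ip{v,\vartheta}},\ \Sigma^{\otimes j}\,w^{\otimes j}e^{\ip{w,\vartheta}}\big\rangle,
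\]
with $\Sigma=S/n$ and $\Sigma=\tau I$, respectively. Applying $P(\partial_v)P(\partial_w)$ at $v=w=0$ gives the two second moments. \qed

\section{Proof of Lemma \ref{lem:lp} (the $L^p$ losses)}\label{app:lp}

Let $\nu_0$ be the standard normal law on $\R$. The indicator $(x,a)\mapsto\mathbf 1\{h(Y)(x)>a\}$ is a bounded estimator with values in the Hilbert space $L^2(\mu\otimes\nu_0)$. Let $G(x,a)$ be its transfer.

Fix $z\in\V$. For a bounded weight $w(x,a)\ge0$, multiplication by $\sqrt w$ commutes with $\cT$. Theorem \ref{thm:transfer} therefore gives
\[
\E\int w\,\big(G-\mathbf 1\{z(x)>a\}\big)^2\,d\mu\,d\nu_0
\le\E^\tau_\vartheta\int w\,\big|\mathbf 1\{h(x)>a\}-\mathbf 1\{z(x)>a\}\big|\,d\mu\,d\nu_0 .
\]
By monotone convergence, this holds for all measurable $w\ge0$. Choose $w$ so that $w\,d\nu_0=p|a-z(x)|^{p-1}da$. The right side becomes $\E^\tau_\vartheta\|h-z\|^p$. Define
\[
e_x^-(t)=\int_{-\infty}^t(1-G(x,a))^2\,p(t-a)^{p-1}da,\qquad
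e_x^+(t)=\int_t^\infty G(x,a)^2\,p(a-t)^{p-1}da .
\]
We have shown that
\begin{equation}\label{eq:levels}
\E\int\big[e_x^-(z(x))+e_x^+(z(x))\big]\,\mu(dx)\le\E^\tau_\vartheta\|h-z\|^p .
\end{equation}

The function $e_x^-$ is nondecreasing and $e_x^+$ is nonincreasing. Since $G^2+(1-G)^2\ge1/2$, for $t<t'$ we have
\begin{equation}\label{eq:sep}
e_x^+(t)+e_x^-(t')\ge\frac12\int_t^{t'}p\min\{a-t,t'-a\}^{p-1}da=\Big(\frac{t'-t}2\Big)^p .
\end{equation}
Define $T(x)=\sup\{t\in\mathbb Q:e_x^-(t)\le e_x^+(t)\}$, which does not depend on $z$. We distinguish two cases.
\begin{itemize}
\item If $t>z(x)$ belongs to this set, then $e_x^-(t)\le e_x^+(t)\le e_x^+(z(x))$. By \eqref{eq:sep}, $(t-z(x))^p\le2^{p+1}e_x^+(z(x))$.
\item If $t$ is rational and $T(x)<t<z(x)$, then $e_x^+(t)<e_x^-(t)\le e_x^-(z(x))$. By \eqref{eq:sep}, $(z(x)-t)^p\le2^{p+1}e_x^-(z(x))$.
\end{itemize}
Letting $t\to T(x)$ gives $|T(x)-z(x)|^p\le2^{p+1}[e_x^-(z(x))+e_x^+(z(x))]$. Integrate and use \eqref{eq:levels}. If $T\notin L^p(\mu)$, replace it by zero; this event is null whenever the right side of \eqref{eq:levels} is finite. \qed

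\section{Proof of Lemma \ref{lem:pilot} (the pilot estimator)}\label{app:pilot}

We use the median of means; see \cite{LM19}. Choose $d$ such that $\lambda_kL^2\le r^2/2$ for all $k>d$, and put $t=r/\sqrt{8d}$. By Lemma \ref{lem:score}, each $X^m_k$ has variance at most $s_0=\sigma^2+\kappa\lambda_1L^2$.

Split the sample into blocks of size $b=\lceil4s_0/t^2\rceil$. By Chebyshev's inequality, each block mean of the $k$-th coordinate is within $t$ of $\vartheta_k(\phi)$ with probability at least $3/4$. By Hoeffding's inequality, the median of the block means is within $t$ except with probability $\exp(-\lfloor M_1/b\rfloor/8)$.

Round this median to a nearest point $\widetilde\vartheta_k\in t\mathbb Z$, and set $\widetilde\phi=\sum_{k\le d}\widetilde\vartheta_ke_k$. Except with probability $d\exp(-\lfloor M_1/b\rfloor/8)$, we have $|\widetilde\phi-\phi|_\cL^2\le4dt^2+r^2/2=r^2$. \qed

\end{document}
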